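\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\begin{document}

\begin{frontmatter}
\title{Estimation of Measurement and Dynamical Noise Levels in Time Series of Peak Pressure: Optimal Rates for an Unknown Cycle-to-Cycle Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a series of $N$ values generated by an unknown bounded map, driven by Gaussian dynamical noise and recorded with Gaussian measurement noise. Neither noise has to be small and the map need not be smooth. We separate the two noise levels using three consecutive cycles, and we determine the best possible accuracy for each. With $\ell=\ln N/\ln\ln N$, the minimax error is $N^{-1/2}\exp[\Theta(\ell)]$ for the measurement variance and $\Theta(1/\ell)$ for the dynamical variance. These rates hold near every model in an open and dense set, which contains all non-periodic maps. The measurement noise can thus be found almost as accurately as if the dynamics were known.
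\end{abstract}
\end{frontmatter}

\section{Introduction}

Cycle-to-cycle variations in a spark ignition engine combine nonlinear dynamics with random disturbances \cite{Daw}. Litak et al.\ \cite{Lit} estimated the noise level in series of maximal pressures by fitting a four-parameter formula \cite{Urb} to the coarse-grained correlation entropy. They found a high Noise-to-Signal ratio (NTS), which is not monotonic in the load. The fit has no proven error bound. It also returns a single number, although noise in the combustion and noise in the sensor have different consequences for engine control.

Related estimators use correlation integrals \cite{Sch,Dik,Res}. The two kinds of noise have been separated for given models \cite{Hea}, and for Langevin processes from conditional moments at short time lags \cite{Sie,Bot}. Convergence rates are available for a parametric map and a known measurement noise law \cite{Ded}.

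For nonparametric models, Hu and Schennach \cite{Hu} obtained identifiability from conditional independence given the hidden variable. The closest work is that of Gassiat, Le Corff and Leh\'ericy \cite{Gas1}. They study identifiability and consistent estimation for a hidden Markov chain in additive noise of unknown law. They also use the idea that added Gaussian noise destroys the Markov property. The general rates for deconvolution with unknown noise \cite{Gas2}, and for an unknown Gaussian variance \cite{Mat,Wu}, are logarithmic. We know of no rate for either noise level when both are present and the map is nonparametric.

Here we show that the minimax errors of the measurement variance $\sigma^2$ and of the dynamical variance $\tau^2$ are, respectively,
\begin{equation}\label{rates}
N^{-1/2}\exp[\Theta(\ell)]\quad\text{and}\quad\Theta(1/\ell),
\qquad \ell=\frac{\ln N}{\ln\ln N}.
\end{equation}
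The first rate equals $N^{-1/2+o(1)}$. It is possible because the dynamical noise smooths the \emph{backward} regression of one cycle on the next, however rough the map is. Gaussian smoothing is known to improve logarithmic rates for mixtures \cite{Han}. Our preliminary estimator and our lower bound for $\tau^2$ adapt the Hermite moment and Gauss quadrature arguments of Lindsay \cite{Lin} and of Wu and Yang \cite{Wu}. The main new results are the two bounds for $\sigma^2$.

Sec.~2 describes the model. In Sec.~3 we introduce a measure of the departure from the Markov property and show that it locates $\sigma^2$. Sec.~4 gives the estimator and proves the upper and lower bounds in Eq.~(\ref{rates}). Conclusions follow in Sec.~5.

\section{Signal and Measurement Model}

Let $Y_n$ be the recorded maximal pressure in cycle $n$, in suitable units. We adopt a peak-to-peak description \cite{Can},
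\begin{equation}\label{model}
Z_n\sim Q(X_{n-1},\cdot),\qquad X_n=Z_n+\tau\eta_n,\qquad Y_n=X_n+\sigma\xi_n .
\end{equation}
Here $\eta_n,\xi_n$ are independent standard Gaussian variables and $Q$ is an unknown Markov kernel. The basic case is a \emph{deterministic map}, $Z_n=f(X_{n-1})$. A general $Q$ also allows random events such as misfires. We observe $Y_1,\dots,Y_N$ in the stationary regime, and we know only a number $B\ge2$ such that
\[
|Z_n|\le B,\qquad 1/B\le\tau^2\le B,\qquad 0\le\sigma^2\le B .
\]

\begin{table}
\caption{Main symbols.}
\begin{tabular}{l|l}
\hline
recorded and true peak pressure & $Y_n$, $X_n$\\
output of the map or kernel, and its law & $Z_n$, $\mu$\\
measurement, dynamical and total variance & $\sigma^2$, $\tau^2$, $v=\sigma^2+\tau^2$\\
centred Gaussian density of variance $u$ & $\varphi_u$\\
auxiliary independent standard Gaussian & $G$\\
Hermite polynomial $\E(y+\ii\sqrt u\,G)^j$ & $H_j(y;u)$\\
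Markov defect & $R$\\
\hline
\end{tabular}
\end{table}

Let $\mathcal M$ be the set of these models $(Q,\tau^2,\sigma^2)$, with kernels identified if they agree almost everywhere (a.e.). Kernels are said to converge if $\iint g(x)\psi(z)Q(x,dz)\,dx$ converges for all $g\in L^1(\mathbb R)$ and $\psi\in C[-B,B]$. This is the topology of Young measures \cite{Val}. It makes $\mathcal M$ compact and metrisable, and deterministic maps are dense in it. Convergence a.e.\ implies convergence in this topology, so $C^\infty$ maps are dense too.

Until Sec.~4.2, the letter $C$ denotes constants that depend only on $B$.

\medskip\noindent\textbf{Lemma 1.} \emph{(a) Each model has a unique stationary version. The time average of a function $F$ of three consecutive observations has variance at most $C\,\E|F|^2/N$.}

\emph{(b) For fixed $N$, the law of $(Z_n,X_n,Y_n)_{1\le n\le N}$ is weakly continuous on $\mathcal M$. Where $\sigma>0$, the law of $(Y_1,\dots,Y_N)$ is continuous in total variation.}

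\medskip\noindent\emph{Proof.} (a) The transition density of $X$ is at least $\min_{z,\tau}\varphi_{\tau^2}(x'-z)>0$. This is Doeblin's condition. It gives uniqueness and $\phi$-mixing coefficients $\phi_m$ that decay geometrically, uniformly on $\mathcal M$. The inequality $|\mathrm{Cov}(F,F')|\le2\phi_m^{1/2}\|F\|_2\|F'\|_2$, for functions $m$ steps apart \cite{Dou}, gives the variance bound.

(b) For bounded continuous $g$ put
\[
L_g\psi(z)=\iint\varphi_{\tau^2}(x-z)\,g(x)\,\psi(z')\,Q(x,dz')\,dx .
\]
The functions $\varphi_{\tau^2}(\cdot-z)g$ form a compact subset of $L^1$. Hence $L_g\psi$ converges uniformly when the models converge and $\psi$ converges uniformly. Taking $g=1$ shows that every limit point of $\mu$ is stationary for the limiting model, so $\mu$ converges. Composing such operators gives the finite-dimensional laws. Finally, convolution with the density of the measurement noise turns weak convergence into convergence in total variation. $\square$

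\medskip
We shall use two standard properties of Hermite polynomials:
\begin{align}
\E H_j(z+\sqrt w\,G;u)&=\E(z+\sqrt{w-u}\,G)^j\qquad(w\ge u),\label{herm}\\
\int\frac{|\zeta|^2}{\varphi_u}&=\sum_{j\ge0}\frac{1}{j!\,u^j}\Big|\int H_j(x;u)\,\zeta(x)\,dx\Big|^2 .\label{pars}
\end{align}
Note also that $(C\ell)^{\alpha\ell}=N^{\alpha+o(1)}$ for fixed $\alpha>0$, and that $C^\ell=N^{o(1)}$.

\section{Time Series Analysis}

Given $X_0$, the observations $Y_{-1}$ and $Y_1$ are independent. If an amount $\delta$ of noise variance is left in the middle cycle, they will in general be dependent. To measure this, put
\[
U_a=\ee^{\ii aY_{-1}},\qquad V_b=\ee^{\ii bY_1},\qquad \mu_a(dz)=\E[U_a;Z_0\in dz],
\]
\[
h_b(x)=\E[V_b\mid X_0=x]=\ee^{-vb^2/2}\int\ee^{\ii bz}Q(x,dz).
\]
Let $0\le\delta\le B$ and $0\le\beta\le\beta_0=1/(16B^3)$. The parameter $\beta$ will be the error of a preliminary estimate of $v$. With $W=X_0+\sqrt\delta\,G$ and $t=\tau^2+\delta$, we define
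\begin{align}
M_a(w)&=\int\frac{\varphi_t(w-z)}{\varphi_{t-\beta}(w)}\,\mu_a(dz),\nonumber\\
R(\delta,\beta)&=\E\Big[V_b\,\ee^{\ii\theta W}\big(U_aM_0(W)-M_a(W)\big)\Big].\label{R}
\end{align}
We call $R$ the \emph{Markov defect}. It is a function of $(a,\theta,b)$, and $\|\cdot\|$ denotes the $L^1$ norm on $[0,1]^3$ in these variables.

The ratio $M_a/M_0$ is the backward regression $\E[U_a\mid W=w]$. So $R$ is a weighted conditional covariance of $U_a$ and $V_b$ given $W$, and
\begin{equation}\label{zero}
R(0,\beta)=0 .
\end{equation}

\noindent\textbf{Lemma 2.} \emph{The ratio $\Gamma=\|R(\delta,\beta)\|/\delta$ extends to a continuous function on $\mathcal M\times[0,B]\times[0,\beta_0]$.}

\medskip\noindent\emph{Proof.} Put $\Phi(w,z')=\ee^{\ii\theta w}\varphi_t(w-z')/\varphi_{t-\beta}(w)$ and $\Psi(x,z')=\E\,\Phi(x+\sqrt\delta\,G,z')$. Then
\begin{equation}\label{R2}
R=\iint\big[\mu_a(dz)\mu(dz')-\mu(dz)\mu_a(dz')\big]\int h_b(x)\,\varphi_{\tau^2}(x-z)\,\Psi(x,z')\,dx .
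\end{equation}
We have $\partial_\delta\Psi=\E(\partial_\delta\Phi+\frac12\partial_w^2\Phi)(x+\sqrt\delta\,G,z')$. By the choice of $\beta_0$, the function $\Phi$ and these derivatives are bounded by $C\ee^{w^2/(8B)}$. Hence $|\Psi|+|\partial_\delta\Psi|\le C\ee^{x^2/(6B)}$.

It follows that $\varphi_{\tau^2}(\cdot-z)\,\partial_\delta\Psi$ depends continuously on all parameters as an element of $L^1(dx)$. The function $h_b$ is weak-$*$ continuous in the model and in $b$. By Lemma 1, $\mu_a$ is weakly continuous in the model and in $a$. Thus $\partial_\delta R$ is jointly continuous, and Eq.~(\ref{zero}) gives $\Gamma=\|\int_0^1(\partial_\delta R)(u\delta,\beta)\,du\|$. $\square$

\medskip
We call a model \emph{regular} if $\Gamma(\delta,0)>0$ for all $\delta\in[0,B]$. By Lemma 2, regular models form an open set. Moreover, for each compact set $\mathcal K$ of regular models there are $\gamma,\beta_1>0$ such that
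\begin{equation}\label{gamma}
\|R(\delta,\beta)\|\ge\gamma\delta\qquad\text{on }\mathcal K\times[0,B]\times[0,\beta_1].
\end{equation}

\noindent\textbf{Lemma 3.} \emph{A model with a deterministic map $f$ is regular, unless $f$ agrees a.e.\ with a periodic function taking finitely many values (constants included). In particular, regular models are dense in $\mathcal M$.}

\medskip\noindent\emph{Proof.} Let $f$ be non-constant. The stationary density $p_X$ is positive, so the support $S$ of $\mu$ is the essential range of $f$ and has at least two points. We have
\[
\int\psi\,d\mu_a=\ee^{-\sigma^2a^2/2}\int\ee^{\ii ax}\,\psi(f(x))\,p_X(x)\,dx .
\]
Uniqueness of Fourier transforms therefore gives, for continuous $\psi$,
\begin{equation}\label{compl}
\int\psi\,d\mu_a=0\ \text{ for all }a\quad\Longrightarrow\quad\psi=0\text{ on }S .
\end{equation}
Set $\beta=0$. Both $R$ and $\partial_\delta R$ are entire in each of $a,\theta,b$. If either vanishes on $[0,1]^3$, it vanishes on $\mathbb R^3$.

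Suppose that $\Gamma(\delta,0)=0$ for some $\delta>0$. Given $Z_0=z$ and $W=w$, the state $X_0$ is Gaussian with mean $(\tau^2w+\delta z)/t$ and variance $\tau^2\delta/t$. Put $F_b=h_b*\varphi_{\tau^2\delta/t}$. Fourier inversion in $\theta$ shows that, for all $w,a,b$,
\[
\int\varphi_t(w-z)\Big[F_b\Big(\frac{\tau^2w+\delta z}{t}\Big)-\E[V_b\mid W=w]\Big]\mu_a(dz)=0 .
\]
By (\ref{compl}), $F_b$ has the period $\delta(z-z')/t$ for all $z,z'\in S$. Gaussian convolution is injective on bounded functions. So every $h_b$, and hence $f$, has these periods a.e. If $S$ were infinite, there would be arbitrarily small periods and $f$ would be constant. Thus $S$ is finite and $f$ is periodic.

Suppose now that $\Gamma(0,0)=0$. For $\beta=0$ we have
\[
\Psi=\exp\big[(\ii\theta+z'/t)x+\tfrac12\delta(\ii\theta+z'/t)^2-z'^2/(2t)\big].
\]
Differentiate Eq.~(\ref{R2}) at $\delta=0$, and exchange $z$ and $z'$ in the second term. This gives
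\[
\partial_\delta R=-\frac1{\tau^2}\int h_b(x)\,\frac{d}{dx}\big[\ee^{\ii\theta x}D_a(x)\big]\,dx,
\]
\[
D_a(x)=\iint(z-z')\,\frac{\varphi_{\tau^2}(x-z)\,\varphi_{\tau^2}(x-z')}{\varphi_{\tau^2}(x)}\,\mu_a(dz)\,\mu(dz').
\]
The function $D_a$ is smooth and rapidly decreasing. Since $\partial_\delta R$ vanishes for all $\theta$, we get $D_ah_b'=0$ in the sense of distributions. For each $x$ there is an $a$ with $D_a(x)\ne0$, because otherwise (\ref{compl}) would force $S$ to be a single point. Hence $h_b'=0$ for all $b$. Then $f$ is constant, a contradiction. $\square$

\medskip
Some exception is necessary. For constant $f$ the data depend only on $\sigma^2+\tau^2$. Next, let $f$ take two values $z,z'$ and have period $\delta(z-z')/t$, with $0<\delta\le\sigma^2$. The law of $Z_1$ given $(Z_0,W)$ then does not depend on $Z_0$. So the chain with added noise of variance $\delta$ is again Markov, and the variances $(\tau^2+\delta,\sigma^2-\delta)$ fit the data equally well. This example also shows that Lemma~1 in the arXiv version of \cite{Gas1} needs an extra hypothesis. We do not use that lemma.

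\section{Noise Level Estimation}

\subsection{The estimator and its error}

An overline denotes the average over the $N-2$ recorded triples $(Y_{n-1},Y_n,Y_{n+1})$, which play the role of $(Y_{-1},Y_0,Y_1)$. For a polynomial $P$ and $s\ge0$ put
\[
(\mathcal D_sP)(y)=\ee^{\ii\theta y+s\theta^2/2}\;\E P(y-\ii s\theta+\ii\sqrt s\,G).
\]
Completing the square shows that this operation removes noise of variance $s$:
\begin{equation}\label{dec}
\E(\mathcal D_sP)(w+\sqrt s\,G)=\ee^{\ii\theta w}P(w).
\end{equation}

\emph{Step 1.} With $k=\lfloor\ell/4\rfloor$, let $\hat v$ be the smallest $u\in[0,2B]$ such that $\overline{H_{2k}(Y_0;u)}\le2B^{2k}$.

\emph{Step 2.} Let $K=\lceil2\ell\rceil$. For a trial variance $s\in[0,\hat v-1/(2B)]$ put $u=\hat v-s$, and compute
\begin{align*}
\hat m_j(a)&=\overline{U_aH_j(Y_0;\hat v)},\qquad
\hat M_a(w)=\sum_{j=0}^K\frac{\hat m_j(a)\,H_j(w;u)}{j!\,u^j},\\
\hat R(s)&=\overline{V_b\big[U_a\,(\mathcal D_s\hat M_0)(Y_0)-(\mathcal D_s\hat M_a)(Y_0)\big]}.
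\end{align*}

\emph{Step 3.} Let $\hat\sigma^2$ be the smallest such $s$ for which
\[
\|\hat R(s)\|\le\lambda_N:=N^{-1/2}\ee^{C_0\ell},
\]
and put $\hat\tau^2=\hat v-\hat\sigma^2$. If a set in Step 1 or 3 is empty, the output is $0$.

\medskip\noindent\textbf{Theorem 1.} \emph{There is a constant $C_0$, depending only on $B$, with the following property. Let $\mathcal K$ be a compact set of regular models, with $\gamma$ as in Eq.~(\ref{gamma}). For $N\ge N_0(\mathcal K)$ and every model in $\mathcal K$, with probability at least $1-\ee^{-\ell}$,}
\[
0\le\sigma^2-\hat\sigma^2\le\frac2\gamma\,N^{-1/2}\ee^{C_0\ell},\qquad|\hat\tau^2-\tau^2|\le\frac C\ell .
\]

\noindent\emph{Proof.} \emph{Sampling error.} For $P=\sum p_jy^j$ put $|P|_*=\sum|p_j|\sqrt{j!}$. For bounded $\zeta\in\mathbb C$ and bounded $s\ge0$, the coefficient of $y^m$ in $\E(y+\zeta+\ii\sqrt s\,G)^j$ is at most $C^j\sqrt{(j-m)!}$ in modulus. Since $m!\,(j-m)!\le j!$, we get $|H_j(\cdot;u)|_*\le C^j\sqrt{j!}$ for $u\le2B$. For the same reason, if $\deg P\le K$, then $\mathcal D_sP$ is $\ee^{\ii\theta y}$ times a polynomial of norm at most $C^K|P|_*$.

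Let $T_j=U_a\ee^{\ii\theta Y_0}V_b\,Y_0^j/\sqrt{j!}$, so that $\E|T_j|^2\le C^j$. Let $\mathcal E(a,\theta,b)$ be the sum of $|\overline{T_j}-\E T_j|$ over $j\le K$ and over the four points $(a,\theta,b)$, $(0,\theta,b)$, $(a,0,0)$, $(0,0,0)$. Lemma 1 gives $\E\,\mathcal E^2\le C^K/N$. By Markov's inequality, with probability at least $1-\ee^{-\ell}$,
\begin{equation}\label{event}
\|\mathcal E\|+\|\mathcal E^2\|\le C^KN^{-1/2}.
\end{equation}
The rest of the proof is deterministic and takes place on this event.

\emph{Total variance.} For all $u\in[0,2B]$, the average in Step 1 differs from its expectation by at most $C^k\sqrt{(2k)!}\,\|\mathcal E\|\le N^{-1/4+o(1)}\le1$. By Eq.~(\ref{herm}), the expectation at $u=v$ is $\E Z_0^{2k}\le B^{2k}$. Hence $\hat v\le v$. Put $\beta=v-\hat v$. Using Eq.~(\ref{herm}) at $u=\hat v$, we find
\[
(\beta k/\ee)^k\le\beta^k(2k-1)!!\le\E(Z_0+\sqrt\beta\,G)^{2k}\le3B^{2k}.
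\]
Thus $0\le\beta\le C/\ell$.

\emph{Replacing averages by expectations.} Define $m_j(a)$, $M_a^K$ and $R^K(s)$ as in Step 2, with expectations in place of averages and with the number $\hat v$ held fixed. Then
\[
|m_j(a)|\le C^j\sqrt{j!},\qquad|\hat m_j(a)-m_j(a)|\le C^j\sqrt{j!}\;\mathcal E .
\]
Since $u\ge1/(2B)$, it follows that $|M^K_a|_*\le C^K$ and $|\hat M_a-M_a^K|_*\le C^K\mathcal E$. The same bounds hold for $M_0^K$ and $\hat M_0$. Consequently
\begin{equation}\label{stoch}
|\hat R(s)-R^K(s)|\le C^K(\mathcal E+\mathcal E^2).
\end{equation}
This holds simultaneously for all admissible values of $\hat v$ and $s$, so the dependence of $\hat v$ on the data is harmless.

\emph{Truncation error.} Let $s\le\sigma^2$ and $\delta=\sigma^2-s$. Then $t=v-s$ and $u=t-\beta$. We may realise $Y_0$ as $W$ plus an independent Gaussian of variance $s$. By Eq.~(\ref{dec}), $R^K(s)$ equals the expression (\ref{R}) with $M^K$ in place of $M$. By Eq.~(\ref{herm}),
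\[
m_j(a)=\int\E(z+\sqrt\beta\,G)^j\,\mu_a(dz)=\int H_j(w;u)\,M_a(w)\,\varphi_u(w)\,dw .
\]
So $M_a^K$ is the truncated Hermite expansion of $M_a$ in $L^2(\varphi_u)$.

Minkowski's inequality gives $|m_j(a)|\le(B+\sqrt{\beta j})^j$. Together with $j!\ge(j/\ee)^j$, this yields
\[
\frac{|m_j(a)|^2}{j!\,u^j}\le\Big(\frac Cj+\frac C\ell\Big)^j\qquad(j\ge1).
\]
By Eq.~(\ref{pars}), $\int M_0^2\varphi_u\le C$ and $\int|M_a-M_a^K|^2\varphi_u\le(C/\ell)^K=N^{-2+o(1)}$. The density of $W$ is $M_0\varphi_u$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{bias}
|R^K(s)-R(\delta,\beta)|\le N^{-1+o(1)}.
\end{equation}

\emph{Conclusion.} For large $N$, every $s\in[0,\sigma^2]$ is admissible in Step 2, because $\tau^2-\beta\ge1/(2B)$. If $C_0$ is large enough, Eqs.~(\ref{event})--(\ref{bias}) give $\|\hat R(s)-R(\sigma^2-s,\beta)\|\le\lambda_N$ for all these $s$. By Eq.~(\ref{zero}), the value $s=\sigma^2$ passes the test of Step 3, so $\hat\sigma^2\le\sigma^2$. Eq.~(\ref{gamma}) then gives $\gamma(\sigma^2-\hat\sigma^2)\le2\lambda_N$. Finally, $\hat\tau^2-\tau^2=\sigma^2-\hat\sigma^2-\beta$. $\square$

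\subsection{Limits of accuracy}

\noindent\textbf{Theorem 2.} \emph{Let $\mathcal U\subset\mathcal M$ be open and non-empty. There is $c>0$ such that the following holds for all large $N$ and all estimators $\tilde\tau^2,\tilde\sigma^2$.}

\emph{(a) For some model in $\mathcal U$, we have $|\tilde\tau^2-\tau^2|\ge c/\ell$ with probability at least $1/4$.}

\emph{(b) For some model in $\mathcal U$, we have $|\tilde\sigma^2-\sigma^2|\ge N^{-1/2}\ee^{c\ell}$ with probability at least $1/4$.}

\emph{In both cases the model can be taken to have a deterministic $C^\infty$ map.}

\medskip\noindent\emph{Proof.} We first choose a base model in $\mathcal U$ with $0<\sigma^2<B$, $1/B<\tau^2<B$, and
\[
Q(x,dz)=\sum_jq_j(x)\,g_j(z)\,dz .
\]
The sum is finite, and $g_j$ is the uniform density on $[z_j-r,z_j+r]$, with $r\le1$ and $|z_j|\le B-2r$. The weights satisfy $\sum q_j=1$ and $q_j\ge3q_*>0$. Each $q_j$ is a constant plus the Gaussian convolution of a bounded function with compact support.

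Such kernels are dense. Indeed, we can round $Z$ to a fine interior grid and make the weights constant outside a long interval. We then mix them slightly with uniform weights, smooth them, and spread each grid point over a short interval. Each step is arbitrarily small in our topology. From now on $c$ and $C$ may depend on the base model.

In each part we construct two models that tend to the base model, and whose records $(Y_1,\dots,Y_N)$ are at total variation distance $o(1)$. By Lemma 1(b), for each large $N$ we can replace their kernels by $C^\infty$ maps, staying in $\mathcal U$ and keeping the distance below $1/2$. Le Cam's two-point argument \cite{Tsy} then shows that any estimator errs by at least half the parameter gap, with probability at least $1/4$, under one of the two models.

\medskip
\emph{Part (a).} Let $k=\lceil2\ell\rceil$ and $\delta=r^2/(4k)$. Let $G_k$ be distributed according to the $k$-point Gauss--Hermite quadrature rule. It has the same first $2k-1$ moments as $G$, and $|G_k|\le2\sqrt k$.

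Fix $u>0$. Let $\zeta$ be the difference between the densities obtained by convolving the laws of $\sqrt\delta\,G_k$ and $\sqrt\delta\,G$ with $\varphi_u$. By Eq.~(\ref{herm}), $\int H_m\zeta$ vanishes for $m<2k$, and otherwise has modulus at most $r^m+(\delta m)^{m/2}$. Eq.~(\ref{pars}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{quad}
\int|\zeta|\le\Big(\sum_{m\ge2k}(C/k)^m\Big)^{1/2}=N^{-2+o(1)}.
\end{equation}

The first model has the kernel $Q$ and dynamical variance $\tau^2+\delta$. The second has dynamical variance $\tau^2$, and adds an independent copy of $\sqrt\delta\,G_k$ to each $Z_n$. Both have measurement variance $\sigma^2$, and both tend to the base model. By Eq.~(\ref{quad}), their transition laws differ by at most $N^{-2+o(1)}$ in total variation. By Doeblin's condition, so do their stationary laws. The records therefore differ by at most $N^{-1+o(1)}$, while the gap is $\delta\ge c/\ell$.

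\medskip
\emph{Part (b).} Moving variance from the dynamics to the sensor makes $Z_{n+1}$ depend on $Z_n$ other than through $X_n$. We imitate this effect by coding $Z_n$ into a fast oscillation of the density of $X_n$. The kernel can read this oscillation, but the measurement noise hides it.

Let $k=\lfloor\ell/2\rfloor$, $\omega^2=\kappa k$ and $\delta=N^{-1/2}\ee^{c_1k}$, where the small constants $\kappa,c_1$ are fixed below. Choose $\rho>0$ with $2\rho|q_j'|\le q_*$, and put
\[
\varepsilon=\frac{\delta}{\rho\tau^2},\qquad
q_j^0=q_j+2\rho\,q_j'\cos\omega x,\qquad
q_j^1=q_j^0+\delta\Big(\frac{q_j''}2-\frac{xq_j'}{\tau^2}\Big).
\]
For large $N$, both systems of weights sum to one and are at least $q_*$. The two models are:
\begin{itemize}
\item Model 0, with variances $(\tau^2-\delta,\sigma^2+\delta)$ and kernel $\sum q_j^0\,g_j$;
\item Model 1, with variances $(\tau^2,\sigma^2)$ and kernel $\sum q_j^1\,(g_j+\Delta_j)$.
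\end{itemize}

\emph{Choice of $\Delta_l$.} We want $\varphi_{\tau^2}*\Delta_l$ to approximate
\[
\pi_l(x)=\varepsilon\cos\omega x\int z\,g_l(z)\,\varphi_{\tau^2}(x-z)\,dz .
\]
The Hermite coefficients of $\pi_l$ are
\begin{align*}
\alpha_m&=\int H_m(x-z_l;\tau^2)\,\pi_l(x)\,dx\\
&=\varepsilon\,\mathrm{Re}\int z\,g_l(z)\,\ee^{\ii\omega z-\tau^2\omega^2/2}\,(z-z_l+\ii\tau^2\omega)^m\,dz .
\end{align*}
Thus $|\alpha_m|\le C\delta\,\ee^{-\tau^2\omega^2/2}(C\omega)^m$.

Let $\Delta_l$ vanish outside $[z_l-r,z_l+r]$. On that interval, let it be the polynomial of degree at most $k$ with
\[
\int\Delta_l=0,\qquad\int(z-z_l)^m\Delta_l(z)\,dz=\alpha_m\quad(1\le m\le k).
\]
The absolute values of the coefficients of the $m$th Legendre polynomial sum to at most $C^m$. Expanding $\Delta_l$ in these polynomials therefore gives
\[
\sup|\Delta_l|\le\delta(C\omega)^k=N^{-1/4+o(1)}.
\]
So $g_l+\Delta_l$ is a probability density. By the Riemann--Lebesgue lemma, both models tend to the base model.

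Consider the remainder $\zeta_l=\varphi_{\tau^2}*\Delta_l-\pi_l$. Its Hermite coefficient of order $m$ is $-\alpha_0$ for $m=0$, and zero for $1\le m\le k$. For $m>k$ it is at most $\delta(C_1\omega)^m$ in modulus, where $C_1$ does not depend on $\kappa$. We take $\kappa=\tau^2/(2\ee C_1^2)$, and Eq.~(\ref{pars}) gives
\begin{equation}\label{rem}
\int\frac{\zeta_l(x)^2}{\varphi_{\tau^2}(x-z_l)}\,dx\le C\delta^2\ee^{-\tau^2\omega^2}+\delta^2\sum_{m>k}2^{-m}\le C\delta^2\ee^{-ck}.
\end{equation}

\emph{Comparison of one cycle.} Let $I_n$ be the label $j$ of the component from which $Z_n$ is drawn. Given $I_n=l$, the pair $(Y_n,I_{n+1})$ is independent of earlier labels and observations. Denote its density in the two models by $p_0(y,j)$ and $p_1(y,j)$. We write
\[
\langle F\rangle=\iint g_l(z)\,\varphi_{\tau^2}(x-z)\,\varphi_{\sigma^2}(y-x)\,F(x,z)\,dx\,dz .
\]
In Model 1,
\[
p_1=\big\langle(1+\varepsilon z\cos\omega x)\,q_j^1\big\rangle+\int\zeta_l(x)\,\varphi_{\sigma^2}(y-x)\,q_j^1(x)\,dx .
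\]
In Model 0, let $x$ be the state plus a part of the measurement noise of variance $\delta$. Given $(x,z)$, the state is Gaussian with mean $x+\delta(z-x)/\tau^2$ and variance $\delta(1-\delta/\tau^2)$. Hence $p_0=\langle\tilde q_j\rangle\ge q_*\langle1\rangle$, where $\tilde q_j(x,z)$ is the corresponding conditional mean of $q_j^0$.

The first four derivatives of $q_j^0$ are $O(\omega^4)$. Taylor's formula gives
\[
\tilde q_j=q_j^0+\delta\mathcal Lq_j^0+O\big(\delta^2\omega^4(1+x^4)\big),\qquad
\mathcal L=\frac{z-x}{\tau^2}\,\partial_x+\frac12\,\partial_x^2 .
\]
We now use $2\varepsilon\rho\cos^2\omega x=\delta(1+\cos2\omega x)/\tau^2$. All non-oscillating terms of order $\delta$ cancel, leaving
\begin{align}
(1+\varepsilon z\cos\omega x)\,q_j^1-\tilde q_j={}&\varepsilon zq_j\cos\omega x+\frac{\delta}{\tau^2}\,zq_j'\cos2\omega x\nonumber\\
&-2\rho\delta\,\mathcal L(q_j'\cos\omega x)+O\big(\delta^2\omega^4(1+x^4)\big).\label{cancel}
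\end{align}

The explicit terms form a finite combination of functions $A(x)\ee^{\ii\omega'x}$, with $|\omega'|\in\{\omega,2\omega\}$ and coefficients $O(\delta\omega^2)$. Each $A$ is a constant plus a function whose Fourier transform at $\nu$ is $O(\ee^{-c\nu^2})$. In $\langle\cdot\rangle$, given $(z,y)$, the variable $x$ is Gaussian with variance $\tau^2\sigma^2/v>0$ and mean $O(1+|y|)$. By Fourier inversion, the average of $A(x)\ee^{\ii\omega'x}$ is $O(\ee^{-c\omega^2})$, uniformly in that mean. So the bracket $\langle\cdot\rangle$ of Eq.~(\ref{cancel}) has modulus at most
\[
C\,\langle1\rangle\big[\delta\ee^{-ck}+\delta^2k^2(1+y^4)\big].
\]

For the term containing $\zeta_l$, put $\bar g=g_l*\varphi_{\tau^2}$, so that $\langle1\rangle=\bar g*\varphi_{\sigma^2}$. The Cauchy--Schwarz inequality gives
\[
\int\frac{(|\zeta_l|*\varphi_{\sigma^2})^2}{\langle1\rangle}\,dy\le\int\frac{\zeta_l^2}{\bar g}\,dx .
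\]
Jensen's inequality gives $\bar g(x)\ge\ee^{-r^2/(2\tau^2)}\varphi_{\tau^2}(x-z_l)$, so Eq.~(\ref{rem}) applies. Altogether, for some $c_2>0$ independent of $c_1$, and for every $l$,
\begin{equation}\label{chi}
\sum_j\int\frac{(p_1-p_0)^2}{p_0}\,dy\le C\big(\delta^2\ee^{-c_2k}+\delta^4k^4\big).
\end{equation}

\emph{Comparison of the records.} Take $c_1=c_2/4$. The right side of Eq.~(\ref{chi}) is then $o(1/N)$, and it bounds the relative entropy per cycle. By the chain rule and Pinsker's inequality, the two records are at distance $o(1)$ when started from the same label. The transition matrices of the labels have entries at least $q_*$ and differ by $o(1)$, so the stationary laws of $I_1$ also differ by $o(1)$. The gap in the measurement variance is $\delta$, which proves (b). $\square$

\medskip
Every regular model has a compact neighbourhood consisting of regular models. On such a neighbourhood, Theorems 1 and 2 give Eq.~(\ref{rates}). The sample variance $\sigma_{DATA}^2$ has an error of order $N^{-1/2}$, so the same rates hold for the squared Noise-to-Signal ratios $\sigma^2/\sigma_{DATA}^2$ and $\tau^2/\sigma_{DATA}^2$.

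\subsection{Longer memory}

The fast rate cannot be extended to unrestricted maps of two previous cycles.

\medskip\noindent\textbf{Proposition 1.} \emph{Fix a bounded Lipschitz $f$ and $\sigma,\tau,\epsilon>0$. Consider the stationary series $X_{n+1}=F(X_n,X_{n-1})+\tau\eta_{n+1}$ with $\sup|F(x,x')-f(x)|\le\epsilon$, recorded with a measurement variance within $\epsilon$ of $\sigma^2$. For large $N$, any estimator of the measurement variance errs by at least $c/\ell$, with probability at least $1/4$, for one of these series.}

\medskip\noindent\emph{Proof.} Take $k$, $\delta$ and $G_k$ as in Part (a), with $r$ small. Let $g$ be a $1$-periodic step function whose value at a uniform point has the law of $\sqrt\delta\,G_k$. Put
\[
F(x,x')=f\big(x-g(mx')\big)+g(mx).
\]
Since $|g|\le r$, this map is within $\epsilon$ of $f$. Doeblin's condition holds in two steps, so there is a stationary series. The variables $\tilde X_n=X_n-g(mX_{n-1})$ obey $\tilde X_{n+1}=f(\tilde X_n)+\tau\eta_{n+1}$ exactly.

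Given the past, $\tilde X_n$ is Gaussian with a bounded mean, and $g(mX_n)=g(m\tilde X_n+\alpha)$ with a known phase $\alpha$. As $m\to\infty$, averaging over the period shows that $g(mX_n)$ becomes a copy of $\sqrt\delta\,G_k$ independent of $\tilde X_n$. The convergence is uniform in the mean and the phase. By induction on $n$, the series $X$ tends in law to $\tilde X$ plus independent copies of $\sqrt\delta\,G_k$.

After measurement noise of variance $\sigma^2$ is added, this convergence holds in total variation for fixed $N$. By Eq.~(\ref{quad}) with $u=\sigma^2$, the limiting record is within $N^{-1+o(1)}$ of the record of $\tilde X$ with measurement variance $\sigma^2+\delta$. The two-point argument completes the proof. $\square$

\section{Summary and Conclusions}

For a peak-to-peak model with Gaussian noise, we have replaced the entropy fit of \cite{Lit} by an estimator with proven error bounds. It needs no model of the map, and it separates the noise of the sensor from that of the process. Both rates are optimal, up to the constants in Eq.~(\ref{rates}).

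The two levels behave very differently. The measurement variance is found with an error $N^{-1/2+o(1)}$, although the exact rate $N^{-1/2}$ is unattainable. The dynamical variance can be found only to order $\ln\ln N/\ln N$. The proof of Theorem 2(a) shows the same for the total variance. Without further knowledge of the map, no method, including an entropy fit, can guarantee more.

The results have definite limits. They are asymptotic, the constants have not been optimised, and we make no claim about accuracy for records of about $1000$ cycles. We have analysed no engine data, so the dependence on load reported in \cite{Lit} is neither confirmed nor refuted. The maps in Theorem 2 are smooth, but their derivatives are not uniformly bounded. A prescribed bound on them might improve the rate for $\tau^2$, reduce the factor $\exp[\Theta(\ell)]$, or allow longer memory. These questions, and non-Gaussian measurement noise, are left open.

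\end{document}
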